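# Cancellation of the highest zeta value in multi-loop gauge theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** An $L$-loop counterterm in four dimensions can have transcendental weight $2L-3$. We prove that this weight cancels in the gauge beta function for every $L\ge3$, for any simple group or U(1), with massless Dirac fermions in any representation. The result holds to all orders in a class of gauge-invariant schemes built on zero-momentum subtraction, and through six loops in the $\overline{\rm MS}$ scheme. The reason is a count of propagators. In a self-dual background, the integrand splits into terms with only $2L-2$ of them, which is too few for the highest weight. Under the usual transcendence conjecture, the six-loop QCD beta function therefore contains neither $\zeta(9)$ nor $\zeta(3)^3$.

## 1. Introduction

Li, Luo, Yang and Zhu [1] have recently renormalized QED at six loops. They found numbers of weight 9 in the mass and field anomalous dimensions, but none in the beta function. Here we prove that the highest weight cancels at every loop order, in both abelian and non-abelian theories.

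With $a:=g^2/16\pi^2$, write

$$\beta(a):=\frac{d\log a}{d\log\mu^2}=\sum_{L>0}\beta_La^L .\tag{1}$$

The wheel with $L$ spokes has a divergence proportional to $\zeta(2L-3)$ [2], so one might expect this number in $\beta_L$. Its absence has been established, by explicit calculation, in four cases.

- $L=3$: no $\zeta(3)$, for a general gauge group [3].
- $L=4$: no $\zeta(5)$, for a general gauge group [4].
- $L=5$: no $\zeta(7)$, for a general gauge group [5,6].
- $L=6$: no $\zeta(9)$, in QED [1].

The closest earlier work is that of Broadhurst [7], which followed a knot-theoretic argument in [8]. For quenched QED in a background field, he found that $\zeta(3)$ at three loops and $\zeta(5)$ at four loops cancel within each diagram, and he suggested that there should be a combinatoric explanation. Complete rationality of the quenched theory was later found to fail, since its five-loop term is $\frac{4157}{6}+128\zeta(3)$ [5]. We show that the cancellation of the highest weight persists, without quenching and for any gauge group.

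Our method is to expand about the self-dual sector [9], using the anti-self-dual field strength as a Gaussian variable [10]. The propagator count is modelled on that of MHV diagrams [11], and we derive it from the linear system of self-dual Yang–Mills theory [12]. Self-duality has been used before to obtain the two-loop QED beta function [13] and the one-loop QCD beta function [14]. Weight drop in scalar graphs was studied in [15]. What is new here is a criterion for weight drop that tolerates non-covariant denominators, and its application to the complete gauge-theory integrand.

## 2. Weights of vacuum integrals

We work with periods [16]. All functions and sets below are defined over the algebraic numbers. Let $\mathcal P_w$ be the span, over those numbers, of the absolutely convergent integrals

$$\pi^{-m}\int h(x)\,d^nx,\qquad m\ge0,\quad n\le w+m,\tag{2}$$

with $h$ semialgebraic. Its elements have *weight at most $w$*. Weights add under multiplication, and a multiple zeta value of weight $w$ lies in $\mathcal P_w$.

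Grothendieck's period conjecture implies that no non-zero rational combination of multiple zeta values of weight $w$ lies in $\mathcal P_{w-1}$. We use this only to translate our bounds into the absence of particular zeta values. The bounds themselves do not depend on it.

We shall meet functions of regulators $s_e$ that are meromorphic at the origin, with poles on hyperplanes. Such a function expands in homogeneous rational functions. We say that it has *level $w$* if, for every $j$, its part of degree $j$ has coefficients in $\mathcal P_{w+j}$. Levels add under multiplication, and a linear form in the regulators has level $-1$. The level is preserved by restriction to a linear subspace that lies in no polar hyperplane.

> **Lemma 1:** Let $\sigma\subset\mathbb R^n$ be semialgebraic, and let $h$ and $u_e$ be rational functions. If $\int_\sigma h\prod_e|u_e|^{-s_e}d^nx$ converges for $s$ in some open set, its continuation has level $n$.

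*Proof:* We keep track of dimensions in the usual proof that the coefficients are periods; compare [17]. Compactify, resolve singularities, and take a semialgebraic partition of unity with sufficiently many continuous derivatives. The integral becomes a finite sum of terms

$$\int_{[0,1]^n}\prod_it_i^{\,a_i+m_i(s)}\;\varphi(t)\prod_ev_e(t)^{-s_e}\,d^nt .$$

Here the $a_i$ are integers, the $m_i$ are linear forms, and $\varphi$ and $v_e>0$ are semialgebraic and sufficiently differentiable. Convergence ensures that $m_i\ne0$ when $a_i<0$.

Make Taylor subtractions in those $t_i$. Each pole $1/m_i$ then removes one integration. Each power of $s$ from the remaining expansion brings at most one logarithm, which can be written as one more integration. So a term of degree $j$ needs at most $n+j$ integrations. $\Box$

A *vacuum integrand* with $l$ loops is a rotation-invariant function $f$ of Euclidean momenta $p_1,\dots,p_l$, homogeneous of degree $-4l$, which is a polynomial times powers of propagators $1/q_e^2$. The $q_e$ are rational combinations of the $p_i$. We take a list of $q_e$ that includes those in $f$ and spans the loop momenta, and define

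$$I(f;s):=\int\prod_i\frac{d^4p_i}{\pi^2}\;\delta\Big(1-\sum_ip_i^2\Big)\,f\,\prod_e(q_e^2)^{-s_e}.\tag{3}$$

This is continued from ${\rm Re}\,s_e\ll0$ and then restricted to $\sum_es_e=0$, where it does not depend on the choice of sphere.

For $l\ge3$, use rotations and scaling to choose the frame

$$p_1=(1,0,0,0),\qquad p_2=(*,*,0,0),\qquad p_3=(*,*,*,0).\tag{4}$$

This leaves $4l-7$ integrations, with $u_e=q_e^2/\sum p_i^2$. The rotations contribute a rational multiple of $\pi^4$. Hence $I$ has level $(4l-7)+4-2l=2l-3$. The same count gives level 1 for $l=2$ and level 0 for $l=1$.

We say that $f$ *factorizes* if the loop momenta can be divided into two non-empty sets, with each propagator depending on only one set.

> **Lemma 2:** For $l\ge3$, the degree-zero part of $I(f;s)$ is constant modulo $\mathcal P_{2l-4}$. Its class, ${\rm top}(f)\in\mathcal P_{2l-3}/\mathcal P_{2l-4}$, is linear in $f$ and is unchanged by relabelling loop momenta. It vanishes if $f$ factorizes, or is the divergence of a covariant vector field whose denominators are propagators.

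*Proof:* A pole of (3) arises when a proper set $S$ of the $q_e$ becomes soft. It is simple, and lies on $\sum_{e\in S}s_e=0$. To find its residue, Taylor-expand the other factors in the soft momenta and average over rotations of those momenta. The result is a sum of products $I(f')I(f'')$, with loop numbers adding to $l$ and coefficients polynomial in $s$. Each product has level $2l-5$.

Thus, modulo $\mathcal P_{2l-4}$, the degree-zero part of $I$ is a rational function without poles, and so is constant. Setting superfluous regulators to zero shows that the constant does not depend on the list of $q_e$. Linearity and invariance follow.

If $f$ factorizes, the integral over the relative scale of the two sets is scaleless, and $I=0$. If $f$ is a divergence, integration by parts gives $I(f)=\sum_es_eI(f_e)$, which has level $2l-4$. $\Box$

## 3. Suppression of the highest weight by counting propagators

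Write a momentum as a $2\times2$ matrix, with columns $\lambda$ and $\bar\lambda$, so that

$$p^2=\lambda_1\bar\lambda_2-\lambda_2\bar\lambda_1 .\tag{5}$$

We treat barred and unbarred components as independent variables. One $SL_2$ factor of the complex rotation group acts on the index. The other mixes $\lambda$ with $\bar\lambda$.

By a *term* we mean a product of powers of propagators with a function that is polynomial in the barred variables and rational in the unbarred ones. Arbitrary unbarred denominators are allowed, and a term need not be rotation invariant. An $l$-loop term is *sparse* if either

- it has at most $2l-2$ distinct propagators, or
- one of $p_2,\dots,p_l$ enters at most one of its propagators.

> **Lemma 3:** If a vacuum integrand with $l\ge3$ loops is a sum of sparse terms, then ${\rm top}(f)=0$.

*Proof:* Contract $f\,d^{4l}p$ with the seven generators of rotations and scaling. This gives a rational form $\omega$, of top degree, on the quotient by these transformations. In the frame (4) it is the integrand of (3), apart from the regulators and a constant. We first show that $\omega$ is exact.

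Consider the slice $\Sigma$ given by the six conditions

$$\lambda^{(1)}=(1,0),\quad\lambda^{(2)}=(x,0),\quad\lambda^{(3)}=(0,1),\quad\bar\lambda^{(1)}=(0,t),\tag{6}$$

where $x$ and $t$ are free and superscripts label loop momenta. A generic orbit meets $\Sigma$. To see this, mix $\bar\lambda$ into $\lambda$ until $\lambda^{(1)}$ and $\lambda^{(2)}$ are parallel, then normalize $\lambda^{(1)}$ and $\lambda^{(3)}$, and finally shift $\bar\lambda$ by a multiple of $\lambda$. In particular, no $q_e^2$ vanishes identically on $\Sigma$.

The seventh transformation rescales all barred variables. So the part of $\Sigma$ with $t=1$ is a generically finite cover of the quotient. On $\Sigma$ we have

$$\frac{dt}{t}\wedge\omega=f\,N\,d\Sigma ,\tag{7}$$

where $d\Sigma$ is the product of differentials of the free coordinates. The Faddeev–Popov determinant $N$ is a polynomial, because the conditions and the group action are linear.

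A sparse term may be singular on $\Sigma$, through its unbarred denominators. We therefore replace every term by its constant Laurent coefficient in the five unbarred conditions, taken in succession. This only raises the powers of its propagators, and the terms still sum to $f$.

There are $2l-1$ free barred coordinates on $\Sigma$, and each $q_e^2$ is linear in them. So a term with at most $2l-2$ propagators has a barred direction along which all its propagators are constant. A term of the second sparse kind also has one, since both barred components of the momentum in question are free. In each case the direction may be chosen rational in the unbarred variables. The term, multiplied by $N$, is polynomial along that direction, and hence has a rational primitive. Thus (7) is exact.

Take the residue at $t=0$, with ratios of barred variables fixed. This shows that $\omega$ is exact on the cover. Summing over the sheets of the cover gives $\omega=d\xi$, with $\xi$ rational on the quotient.

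Now return to the real frame (4), with coordinates $y$. Let $Q$ be a real polynomial that vanishes on the boundary of the domain and on the poles of $\xi$. Introduce one more regulator $s_0$, for $u_0=Q^2/(1+|y|^2)^M$, with $M$ large. When all regulators have large negative real parts, Stokes' theorem has no boundary term and gives

$$\int\omega\prod_eu_e^{-s_e}=\sum_cs_c\int\frac{du_c}{u_c}\wedge\xi\,\prod_eu_e^{-s_e}.\tag{8}$$

By Lemma 1, the factor $s_c$ lowers the level by one. The left side converges at $s_0=0$ when the other regulators are sufficiently negative, so we may set $s_0=0$. Hence $I(f;s)$ has level $2l-4$. $\Box$

The wheel with $l$ spokes has $2l$ propagators, and so escapes the lemma. A trivalent diagram of gauge theory has $3l-3$. We now show that all but $2l-2$ of these can be cancelled.

## 4. Self-dual anatomy

Take the gauge field $A$ to be a formal sum of plane waves, called *legs*, with non-commuting colour matrices. Write its covariant derivatives as $D_\alpha$ and $\bar D_\alpha$. At $A=0$ they become $\partial_\alpha$ and $\bar\partial_\alpha$, normalized to multiply a plane wave by $\lambda_\alpha$ and $\bar\lambda_\alpha$. The anti-self-dual field strength $F^-$ has components

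$$F_{11}=[D_1,\bar D_1],\qquad F_{22}=[D_2,\bar D_2],\qquad 2F_{12}=[D_1,\bar D_2]+[D_2,\bar D_1].$$

The covariant Laplacian is $\Box_A=D_1\bar D_2-\bar D_1D_2-F_{12}$. At $A=0$ it reduces to $\Box=p^2$.

> **Lemma 4:** Let $K=\Box_A+E$, where $E$ is a matrix in colour and spin, linear in $F^-$. Then
> $$XK=\Box\,Y-V,\tag{9}$$
> where the kernels of $X$, $Y$ and $V$ are sums of terms without propagators. Both $X$ and $Y$ are $1+O(A)$, and every term of $V$ contains a factor $F^-$.

*Proof:* Put $D_z=D_1-zD_2$, and define $\bar D_z$, $\partial_z$ and $\bar\partial_z$ likewise. Then

$$K=D_z\bar D_2-\bar D_zD_2-E_z,\qquad E_z:=F_{12}-zF_{22}-E,$$

$$F_z:=[D_z,\bar D_z]=F_{11}-2zF_{12}+z^2F_{22}.$$

Solve iteratively for the matrix function $H=1+O(A)$ with $H^{-1}D_zH=\partial_z$. This requires only $\partial_z^{-1}$, whose denominator is unbarred. Write $H^{-1}\bar D_zH=\bar\partial_z+C$. The commutator gives $C=\partial_z^{-1}(H^{-1}F_zH)$. Therefore

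$$H^{-1}K=\partial_zH^{-1}\bar D_2-\bar\partial_zH^{-1}D_2-\left(CH^{-1}D_2+H^{-1}E_z\right).$$

In each kernel, set $z=\lambda_1/\lambda_2$, where $\lambda$ belongs to the outgoing momentum $p$. No denominator vanishes identically, since $p$ is independent of the momenta of the legs. The first term disappears, and $-\bar\partial_z$ becomes $p^2/\lambda_2$. This gives (9), with

$$X=H^{-1},\qquad Y=\lambda_2^{-1}H^{-1}D_2,\qquad V=CH^{-1}D_2+H^{-1}E_z .\qquad\Box$$

There are two consequences. With $U:=\Box^{-1}VY^{-1}$, the first is

$$K^{-1}=Y^{-1}\sum_{j\ge0}U^j\,\Box^{-1}X .\tag{10}$$

Every propagator after the first is accompanied by a factor $F^-$.

The second concerns a closed loop. Fix a cyclic order of legs, with generic momenta $r_i$ summing to zero. Assign the momentum $\ell+r_1+\dots+r_i$ to the position after the $i$th leg. Let ${\rm Tr}$ denote the spin trace of a kernel, summed over rotations of this order, without integration over $\ell$. It is cyclic as a rational function of $\ell$, with no need for shifts.

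A product of two operators that each contain a leg has a well-defined trace, since each factor sees independent momenta. A single $X$, $Y$ or $V$ that contains every leg may be singular. To define its trace, we displace the momentum of its last leg and keep the constant Laurent coefficient. This prescription is linear and leaves regular kernels unchanged.

By the Baker–Campbell–Hausdorff formula,

$$\log(\Box^{-1}K)=\log(1-U)+\log Y-\Box^{-1}(\log X)\Box+\text{commutators}.$$

Each entry of each commutator contains a leg, so the commutators have zero trace. Hence

$${\rm Tr}\log(\Box^{-1}K)=-\sum_{j\ge2}\frac1j\,{\rm Tr}\,U^j+\text{terms with at most one propagator}.\tag{11}$$

We now make $F^-$ the integration variable. The background is a pair of plane waves of equal helicity,

$$A^0=\epsilon_1e^{ik_1x}+\epsilon_2e^{ik_2x},\qquad k_1^2=k_2^2=0,\tag{12}$$

along a single colour generator. It satisfies $F^-(A^0)=0$ exactly, while its $F^2$ is non-zero.

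Let $\mathcal D$ be the linearization of $A\mapsto F^-(A)$, let $\Delta=\mathcal D\mathcal D^\dagger$, and let $D\theta$ denote an infinitesimal gauge transformation. Put $W(\phi,\theta)=\mathcal D^\dagger\phi+D\theta$. By the Weitzenböck formulae, $\Delta$ and $W^\dagger W$ have the form of $K$, up to normalization. So does the squared Dirac operator $K_\psi$ on spinors of the appropriate chirality.

For an anti-self-dual *source* $b$, define $A(b)=A_{t=1}$ by

$$\frac{dA_t}{dt}=\mathcal D^\dagger\Delta^{-1}b,\qquad A_{t=0}=A^0,\tag{13}$$

with the operators evaluated at $A_t$. Then $F^-(A_t)=tb$. The field $A(b)$ is a sum of rotation-covariant tree diagrams, and the pair $(b,\theta)$ is a formal coordinate system for the quantum field.

To find the Jacobian, decompose $A'=\delta A/\delta b$ and then apply $\mathcal D$:

$$A'=\mathcal D^\dagger\Phi+D\,\Omega,\qquad 1=\Delta\Phi+{\rm ad}_b\,\Omega .\tag{14}$$

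The Jacobian is $\det W\det\Phi$. The further change of variable from $\theta$ to the gauge-fixing function cancels the ghost determinant and leaves a trivial Gaussian integral. Up to a topological term, the action is $\int b^2/g^2$, with a suitable normalization of $b^2$. The background-field functional integral thus becomes

$$Z=\int[db]\,\exp\Big(-\frac1{g^2}\int b^2+\Gamma[b]\Big),\tag{15}$$

$$\Gamma=\log\det K_\psi+\tfrac12\log\det W^\dagger W-\log\det\Delta+\log\det(1-{\rm ad}_b\,\Omega).\tag{16}$$

The sense in which we use (15) is made precise in section 5. A term of $\Gamma$ is one loop with trees attached. We call it a *tadpole* if all its sources reach the loop through a single insertion of $A(b)$.

> **Lemma 5:** Fix a cyclic order of $n\ge2$ sources and some background legs, with generic momenta, and omit tadpoles. The integrand of $\Gamma$ is then a sum of terms with at most $n$ propagators, and of terms in which $\ell$ enters at most one propagator.

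*Proof:* Say that a quantity has *excess $e$* if, for every $n$, its part with $n$ sources is a sum of terms with at most $n+e$ propagators. Excesses add in products, and $b$ has excess $-1$.

If $A_t$ has excess 0 and $F^-=tb$, then (10) shows that $\Delta^{-1}$ has excess 1. The right side of (13) then has excess 0. By induction on the number of sources, $A(b)$ has excess 0, and so $A'$ has excess 1.

Take the component of (14) that corresponds to $D_1$:

$$D_1\Omega=\left[A'-\mathcal D^\dagger\Delta^{-1}(1-{\rm ad}_b\,\Omega)\right]_1 .$$

The operator $D_1^{-1}$ has excess 0, since $\partial_1^{-1}$ has an unbarred denominator. By induction, $\Omega$ has excess 1. Hence ${\rm ad}_b\,\Omega$ has excess 0, as does the last term of (16). Its trace is well defined, because each $\Omega$ in it omits at least one source.

For the other three terms, we omit tadpoles by deleting from $A(b)$ the trees that contain all $n$ sources. We then substitute into (11). The deletion changes $F^-=b$ only by terms with all $n$ sources. It cannot affect ${\rm Tr}\,U^j$ for $j\ge2$, because each of the $j$ factors $F^-$ needs a source of its own. These traces have excess 0. In the remaining terms of (11), $\ell$ enters at most one propagator. $\Box$

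Self-duality of the background is essential here. A background $F^-$ could support a propagator without using a source.

## 5. $L$-loop beta function

Consider an $L$-loop vacuum diagram built from background-covariant propagators and vertices. Fix one vertex at the origin. Expand to second order in the background and second order in its momenta, and average over rotations of the loop momenta. This gives a vacuum integrand $f$. We call ${\rm top}(f)$ the *value* of the diagram. A diagram with a propagator that carries no loop momentum is given the value zero.

By Lemma 2, shifts of loop momenta do not change the value. It is therefore a gauge-invariant polynomial in the background. It does not depend on the chosen vertex, since a different choice adds the divergence of an invariant vector of dimension 3, quadratic in the background, and no such vector exists.

In a covariant background gauge [18], the values of the $L$-loop diagrams add up to $\tau_LF^2$, with $\tau_L\in\mathcal P_{2L-3}/\mathcal P_{2L-4}$.

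> **Lemma 6:** $\tau_L=0$ for every $L\ge3$.

*Proof:* We may evaluate $\tau_L$ in the background (12).

A change of variables in a formal functional integral, with its Jacobian retained, is an identity between diagrams. It is proved by relabelling momenta, by algebra at vertices, and by cancelling propagators against kinetic operators [19]. Each step preserves values. The only case to check is the cancellation of a propagator that carries no loop momentum. This leaves a factorized integrand, whose value is zero by Lemma 2. So we may compute $\tau_L$ from (15).

In (15), the vertices are terms of $\Gamma$, and the lines are the contact terms $\langle bb\rangle\propto g^2$, which contain no propagator. An $L$-loop contribution is of order $g^{2(L-1)}$. Hence it has $L-1$ lines, and

$$\sum_{\rm vertices}n=2L-2 .\tag{17}$$

Contributions with a tadpole, or with a one-source vertex, have value zero. So do those in which the lines and vertices form a tree, because they factorize. In every other contribution, choose $p_1$ to be a loop momentum that runs through the lines. Include the momentum $\ell$ of each vertex among $p_2,\dots,p_L$.

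Lemma 5 requires generic momenta, whereas the two ends of a line carry opposite momenta. So let the $i$th line absorb a small momentum $v\kappa_i$, with generic $\kappa_i$ summing to zero. Scale the background momenta by $u$, and let one line absorb their sum. Apply Lemma 5 at each vertex, multiply, and take the Laurent coefficient of $v^0$, followed by that of $u^2$.

On the side of the covariant diagrams, this returns the required integrand. It may also give factorized integrands, from diagrams with a propagator that carries no loop momentum, and these have value zero. On the other side, it only raises the powers of propagators, or removes them. By Lemma 5 and (17), every resulting term is sparse.

It remains to average over rotations. The rotations of our integrand span a finite-dimensional space, since its numerator is a polynomial. So the average is a finite linear combination of generically rotated copies. Rotating the loop momenta is equivalent to rotating $\epsilon_i$, $k_i$ and $\kappa_i$, which preserves self-duality. Each copy is therefore a sum of sparse terms, and Lemma 3 applies to the average. $\Box$

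This proof never sums over cyclic orders or pairings. The cancellation occurs separately for each colour-ordered diagram of (15). This is an all-loop counterpart of the diagram-by-diagram cancellation found in [7].

To pass to $\beta_L$, we need a scheme. Our reference is the BPHZL scheme [20], which subtracts at zero momentum with an auxiliary mass $\mu$. Put

$$w_l:=\max(2l-2,\,1).$$

A *vacuum scheme* is one that satisfies the Slavnov–Taylor and background Ward identities, and differs from BPHZL by finite counterterms whose $l$-loop coefficients have weight at most $w_l$. As the next proof shows, this is the natural bound for constants defined by vacuum integrals.

> **Theorem:** Take a simple gauge group, or U(1), with massless Dirac fermions in any representation. Vacuum schemes exist to all orders. In each of them, $\beta_L$ has weight at most $2L-4$, for every $L\ge3$.

*Proof:* Let $J$ denote an $l$-loop vacuum integral with auxiliary mass, with a regulator $s_e$ on each line. The count after (4) now has one more integration, so $J$ has level $w_l$. Note that $w_j+w_k\le w_{j+k}$, and that

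$$w_j+w_k\le2(j+k)-3\qquad\text{for }j,k\ge1,\quad j+k\ge3 .\tag{18}$$

By the forest formula, an $l$-loop BPHZL counterterm is minus one such integral, plus products of two or more, with loop numbers adding to $l$.

For existence, suppose that finite counterterms have been chosen below $l$ loops. By the quantum action principle [20], the $l$-loop violation of the identities is local. Its coefficients are built from zero-momentum vertex functions with auxiliary mass, and from the earlier counterterms. They therefore have weight at most $w_l$. There is no anomaly, so the linear equations for the $l$-loop counterterms are soluble. Their matrix is algebraic, and hence they have a solution of that weight.

For the bound, note that differentiation with respect to $\log\mu^2$ multiplies a counterterm by $-s$, where $s=\sum_es_e$. A change of $\mu$ is thus equivalent to inserting local vertices, whose $l$-loop coefficients are, up to sign, the degree-zero parts of

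$$sJ+s\times(\text{products of two or more integrals}).\tag{19}$$

These coefficients have weight at most $w_l-1$. For $l=L\ge3$, the products contribute weight at most $2L-4$, by (18).

The poles of $sJ$ come from proper subdiagrams $\gamma$ of the diagram $G$. Their residues are sums of terms $s\,I(\gamma)J(G/\gamma)$, of level $2L-5$. As in Lemma 2, the degree-zero part of $sJ$ is therefore constant modulo $\mathcal P_{2L-4}$. On $s=0$, the function $sJ$ is the residue of the overall divergence, which is $I(f;s)$. So the constant is ${\rm top}(f)$.

Finally, the running of the coupling is that of the coefficient of the background $F^2$ [18]. Up to normalization, $\beta_L$ is the sum of (19) over $L$-loop background self-energy diagrams, plus terms that contain finite counterterms. The sum is $\tau_L$ modulo $\mathcal P_{2L-4}$, and this vanishes by Lemma 6.

Each remaining term, including those from running of the gauge parameter, is a product of finite counterterms, with $j\ge1$ loops in total, and one coefficient (19), with $k=L-j$ loops. Its weight is at most $w_j+w_k-1\le2L-4$. $\Box$

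> **Corollary:** In the $\overline{\rm MS}$ scheme, $\beta_L$ has weight at most $2L-4$ for $3\le L\le6$.

*Proof:* Only finite counterterms with at most five loops enter $\beta_6$. Continue the integrals $J$ to $d=4-2\varepsilon$, with $\varepsilon$ as one more regulator. Include a factor $\Gamma(d/2)$ per loop, which does not affect the minimally subtracted beta function. In terms of the Gram matrix $G_{ij}=p_i\cdot p_j$, the measure is

$$N_l\,(\det G)^{(d-l-1)/2}\prod_{i\le j}dG_{ij},\qquad N_l=\pi^{-l(l-1)/4}\prod_{i=1}^{l-1}\frac{\Gamma(d/2)}{\Gamma((d-i)/2)} .\tag{20}$$

For even $i$, the ratio is a polynomial in $\varepsilon$, and for $i=4$ it has a factor $\varepsilon$. For odd $i$, it is $\pi^{-1/2}$ times a series of level 0, generated by rational numbers, $\varepsilon\log2$ and $\varepsilon^k\zeta(k)$. Lemma 1 then gives:

| $l$ | 1 | 2 | 3 | 4 | 5 |
|---|---|---|---|---|---|
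| integrations | 1 | 3 | 6 | 10 | 15 |
| level of $N_l$ | 0 | $-1$ | $-2$ | $-4$ | $-7$ |
| level of $J$ | 1 | 2 | 4 | 6 | 8 |

The last row is $w_l$, and it is preserved when we set all $s_e=0$. The finite renormalization from BPHZL to minimal subtraction is obtained from these Laurent series by taking products, pole parts and values at $\varepsilon=0$. So it has weight at most $w_l$ for $l\le5$, and the proof of the theorem applies. $\Box$

## 6. Prediction and conclusion

With the period conjecture, the bounds read as follows.

1. The numbers $\zeta(3)$, $\zeta(5)$ and $\zeta(7)$ are absent at three, four and five loops, respectively. This agrees with [3–6], and no integral had to be evaluated.
2. Six-loop counterterms are multiple zeta values, with $\zeta(9)$ and $\zeta(3)^3$ at the highest weight [21]. Neither occurs in the six-loop $\overline{\rm MS}$ beta function, for any gauge group or fermion representation. This agrees with the QED result [1] and is a prediction for QCD.
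3. In a vacuum scheme, $\zeta(2L-3)$ and every other multiple zeta value of that weight cancel at every $L\ge3$.

Two questions remain open. The known coefficients have weight at most $2L-5$, one unit below our bound, and we have not proved this further drop. Also, the count in (20) gives level 11 at $l=6$, where 10 is needed. So our proof does not show that $\overline{\rm MS}$ remains a vacuum scheme at higher orders.

We conclude that the cancellation seen in [7] has a combinatoric cause, which is common to all these gauge theories. Each power of the coupling supplies two anti-self-dual sources, and each source supports one propagator. At $L$ loops, this gives $2L-2$ linear denominators in $2L-1$ variables, so one integration is that of a polynomial.
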